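\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\rational}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[BROKEN GEODESICS AND ABELIAN SUBGROUPS]{BROKEN GEODESICS AND ABELIAN SUBGROUPS IN THE ABSENCE OF CONJUGATE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Dibble states that, for a compact and locally simply connected length space with no conjugate points and finite Hausdorff dimension $d$, Abelian subgroups of the fundamental group are free Abelian of rank at most $d$. This note gives a short, self-contained proof that uses broken geodesics and Brouwer's fixed point theorem. A variant of the argument shows that finite generation requires no assumption on the dimension.
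\end{abstract}

\maketitle

\section{Introduction}

A \textbf{geodesic} in a length space is a constant-speed curve that is locally a shortest path. A locally simply connected length space is said to have \textbf{no conjugate points} when its universal cover contains, up to parametrization, exactly one geodesic with any prescribed endpoints. Throughout, $X$ is a compact space of this kind, $\pi : \hat{X} \to X$ is its universal cover, and $d$ is its Hausdorff dimension. The purpose of this note is to give an elementary proof of the following theorem of Dibble \cite{Dibble2021}.

\begin{theorem}\label{main theorem}
    If $d$ is finite and $\Gamma \leq \pi_1(X)$ is Abelian, then $\Gamma \cong \integer^k$ for an integer $k$ with $0 \leq k \leq d$.
\end{theorem}

\noindent The case of nonpositively curved manifolds goes back to Gromoll--Wolf \cite{GromollWolf1971} and Lawson--Yau \cite{LawsonYau1972}. Together with work of Croke--Schroeder \cite{CrokeSchroeder1986} and Lebedeva \cite{Lebedeva2002}, the theorem implies that solvable subgroups of $\pi_1(X)$ are Bieberbach groups \cite{Dibble2021}.

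The proof in \cite{Dibble2021} first bounds the rank of $\Gamma$ and then realizes $\Gamma$ as a discrete subgroup of Euclidean space, a plan also followed by Valiunas \cite{Valiunas2022} for Helly groups. Its starting point is Lebedeva's theorem that, on a subgroup $\integer^k \leq \pi_1(X)$, the asymptotic norm extends to a norm on $\real^k$. This makes the coordinate functions on an orbit Lipschitz. They are extended to an equivariant Lipschitz map $\hat{X} \to \real^k$, which is shown to be onto by mapping a torus into $X$ and computing a degree.

The same two-step plan is followed here, but the asymptotic norm, Lebedeva's theorem, the equivariant extension, and the appeal to asphericity for the map of the torus are all dispensed with. The point is that the rank bound needs no estimate on the distortion of orbits. An explicit formula maps a large cube into $\hat{X}$, and proper discontinuity alone keeps its opposite faces apart. Discreteness then takes one application of the triangle inequality to a lower bound on the displacement of powers. Beyond basic facts about length spaces and coverings, only Brouwer's fixed point theorem is quoted. The same cube also yields a stronger statement.

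\begin{theorem}\label{covering theorem}
    Whether or not $d$ is finite, every Abelian subgroup of $\pi_1(X)$ is free Abelian of finite rank, and its rank does not exceed the covering dimension of $X$.
\end{theorem}

\noindent The individual tools are classical. Filling a cube by repeatedly joining points with geodesics is a standard device. The use of distances to its faces comes from the proof of Besicovitch's inequality \cite{Besicovitch1952}; see Kinneberg \cite{Kinneberg2016} for a version in metric spaces. Lemma \ref{power lemma} is equivalent to Lebedeva's lower bound for the asymptotic norm, as quoted in \cite{Dibble2021}, and it is proved below by the usual construction of an axis (cf. Lemma 2.1 of \cite{CrokeSchroeder1986}). The rank bounds are elementary forms of the familiar principle that the dimension, or the Lusternik--Schnirelmann category, of an aspherical space bounds the cohomological dimension of its fundamental group (cf. \cite{EilenbergGanea1957}).

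Theorem \ref{main theorem} is proved in the second section. The third section, which isn't needed for that proof, deduces Theorem \ref{covering theorem}.

\section{Proof of Theorem \ref{main theorem}}

Give $\hat{X}$ the lifted length metric $\hat{d}$. Then $\pi$ is a local isometry, and $\pi_1(X)$ acts on $\hat{X}$ by isometries, freely, properly discontinuously, and cocompactly. By the Hopf--Rinow theorem, closed and bounded subsets of $\hat{X}$ are compact, and any two points $x,y$ are joined by a constant-speed shortest path $c_{x,y} : [0,1] \to \hat{X}$ (see Chapter I.3 of \cite{BridsonHaefliger1999}). Since there are no conjugate points, $c_{x,y}$ is the only geodesic from $x$ to $y$, so every geodesic segment in $\hat{X}$ is a shortest path. By uniqueness and the Arzel\`a--Ascoli theorem, $c_{x,y}(t)$ is continuous in $(x,y,t)$.

Both halves of the proof use the broken geodesic through an orbit. For $\gamma \in \pi_1(X)$, $x \in \hat{X}$, and $t \in \real$, set
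\[
    \gamma^t(x) = \gamma^n \big( c_{x,\gamma(x)}(t - n) \big)\textrm{, where } n \in \integer \textrm{ and } n \leq t \leq n+1\textrm{.}
\]
This is continuous in $(t,x)$ and has its usual meaning when $t$ is an integer. The maps $\gamma^t$ need not be isometries or form a flow, but they satisfy
\begin{equation}\label{identities}
    \gamma^{t+1} = \gamma \circ \gamma^t \quad \textrm{and} \quad \alpha \circ \gamma^t = \gamma^t \circ \alpha
\end{equation}
for each $\alpha \in \pi_1(X)$ that commutes with $\gamma$. The second identity holds because $\alpha$ carries the geodesic from $x$ to $\gamma(x)$ to the one from $\alpha(x)$ to $\gamma(\alpha(x))$. Fix a point $\hat{p} \in \hat{X}$.

\begin{lemma}\label{cube lemma}
    Suppose $\pi_1(X)$ has a subgroup isomorphic to $\integer^k$, where $k \geq 1$. Then there exist a cube $Q = [0,N]^k$ and a continuous map $h : Q \to \hat{X}$ such that $\hat{d}(h(u),h(v)) > 1$ whenever $u$ and $v$ lie on opposite faces of $Q$.
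\end{lemma}

\begin{proof}
    Let $\sigma_1,\ldots,\sigma_k$ be a basis for the subgroup, and write $\sigma^a = \sigma_1^{a_1} \cdots \sigma_k^{a_k}$ for $a \in \integer^k$. Define $h : \real^k \to \hat{X}$ by
    \[
        h(t_1,\ldots,t_k) = \sigma_1^{t_1} \circ \cdots \circ \sigma_k^{t_k}(\hat{p})\textrm{.}
    \]
    By \eqref{identities}, $h(t + a) = \sigma^a(h(t))$ for all $a \in \integer^k$. The set $K = h([0,1]^k)$ is compact, so only finitely many $a \in \integer^k$ satisfy $\hat{d}(K,\sigma^a(K)) \leq 1$. Let $N$ be a positive integer larger than all of their coordinates. Suppose $u_i = 0$ and $v_i = N$, and let $a$ and $b$ be the coordinatewise integer parts of $u$ and $v$. Then $h(u) \in \sigma^a(K)$, $h(v) \in \sigma^b(K)$, and $b_i - a_i = N$. Hence $\hat{d}(h(u),h(v)) \geq \hat{d}(K,\sigma^{b-a}(K)) > 1$.
\end{proof}

Such a cube forces $k \leq d$. To see this, let $f_i : \hat{X} \to \real$ be the distance to the image under $h$ of the face $t_i = 0$ of $Q$, and let $f = (f_1,\ldots,f_k)$. Denote by $r : \real^k \to Q$ the nearest-point projection. Given $w \in (0,1)^k$, Brouwer's theorem provides $t \in Q$ such that
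\[
    t = r \big( t + w - f(h(t)) \big)\textrm{.}
\]
Since $w_i - f_i \circ h$ is positive on the face $t_i = 0$ and negative on the face $t_i = N$, the point $t$ lies in the interior of $Q$, and therefore $f(h(t)) = w$. Thus the Lipschitz map $f$ takes $h(Q)$ onto a set containing $(0,1)^k$, and $h(Q)$ has Hausdorff dimension at least $k$. On the other hand, the compact set $h(Q)$ is covered by finitely many sets isometric to subsets of $X$. So $k \leq d$.

It remains to pass from finite rank to finite generation.

\begin{lemma}\label{power lemma}
    There exists $s > 0$ such that $\hat{d}(x,\gamma^n(x)) \geq ns$ for all $x \in \hat{X}$, all $\gamma \in \pi_1(X) \setminus \{ e \}$, and all integers $n \geq 1$. In particular, $\pi_1(X)$ is torsion free.
\end{lemma}

\begin{proof}
    Choose $s > 0$ so that every ball of radius $s$ in $X$ lies in an evenly covered open set. Loops shorter than $s$ then lift to loops, so $L = \inf_y \hat{d}(y,\gamma(y)) \geq s$.

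    This infimum is attained. Indeed, write a minimizing sequence as $\alpha_j(z_j)$, with $\alpha_j \in \pi_1(X)$ and the $z_j$ in a fixed compact set. The elements $\alpha_j^{-1} \gamma \alpha_j$ move the $z_j$ a bounded distance, so they take finitely many values. Along a subsequence, they all equal a single $\alpha^{-1} \gamma \alpha$ and $z_j \to z$. Then $y = \alpha(z)$ satisfies $\hat{d}(y,\gamma(y)) = L$.

    The curve $c(t) = \gamma^t(y)$ has constant speed $L$. For every $t \in \real$, the arc $c|_{[t,t+1]}$ has length $L$ and joins $c(t)$ to $\gamma(c(t))$, so it is a shortest path by the definition of $L$. Thus $c$ is a geodesic, and consequently all of its segments are shortest paths. For each integer $m \geq 1$, it follows that
    \[
        mnL = \hat{d}(y,\gamma^{mn}(y)) \leq 2\hat{d}(x,y) + m\,\hat{d}(x,\gamma^n(x))\textrm{.}
    \]
    Divide by $m$ and let $m \to \infty$.
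\end{proof}

Now let $\Gamma \leq \pi_1(X)$ be a nontrivial Abelian subgroup. By the above, it is torsion free and has finite rank $k \leq d$. Choose $\sigma_1,\ldots,\sigma_k \in \Gamma$ that form a basis for $\Gamma \otimes \rational$, and use them to identify $\Gamma$ with a subgroup of $\rational^k$ containing $\integer^k$. Let $M = \max_i \hat{d}(\hat{p},\sigma_i(\hat{p}))$. If $\gamma \in \Gamma \setminus \{ e \}$ has coordinates $(a_1/n,\ldots,a_k/n)$, for integers $a_i$ and $n \geq 1$, then $\gamma^n = \sigma_1^{a_1} \cdots \sigma_k^{a_k}$. Lemma \ref{power lemma} and the triangle inequality give
\[
    ns \leq \hat{d}(\hat{p},\gamma^n(\hat{p})) \leq M \sum_{i=1}^k |a_i|\textrm{,}
\]
so $\sum_i |a_i/n| \geq s/M$. Distinct points of $\Gamma$ are therefore at least $s/M$ apart in the $\ell^1$-metric, and only finitely many of them lie in $[0,1]^k$. Those points generate $\Gamma$, since they include the $\sigma_i$ and a representative of each coset of $\integer^k$. Being finitely generated, torsion free, and of rank $k$, the group $\Gamma$ is isomorphic to $\integer^k$. This proves Theorem \ref{main theorem}.

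\section{Open covers in arbitrary dimension}

In this section, $d$ is allowed to be infinite. Neither lemma involves $d$, and the last paragraph of the previous section applies to any Abelian subgroup of finite rank. To prove Theorem \ref{covering theorem}, it is therefore enough to bound the rank in another way.

The \textbf{multiplicity} of a cover is the largest number of its members with a point in common. The \textbf{covering dimension} $\dim X$ is the least $n$ such that every finite open cover of $X$ has a finite open refinement of multiplicity at most $n + 1$, or $\infty$ if there is no such $n$. Szpilrajn's inequality states that $\dim X \leq d$, so Theorem \ref{covering theorem} contains Theorem \ref{main theorem}. Lebesgue's covering theorem states that a finite open cover of a $k$-cube, no member of which meets two opposite faces, has multiplicity at least $k + 1$. For both results, see \cite{HurewiczWallman1941}.

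\begin{proof}[Proof of Theorem \ref{covering theorem}]
    Call an open set $U \subseteq X$ small if $\pi^{-1}(U)$ is a disjoint union of open sets of diameter less than one. Open subsets of small sets are small, and so is the image of any open ball in $\hat{X}$ of radius less than $\frac{1}{2}\min\{ s,1 \}$. Hence $X$ has a finite cover by small sets. Its multiplicity $m$ is finite and, after passing to a refinement if $\dim X < \infty$, satisfies $m \leq \dim X + 1$.

    The pieces of the preimages of these sets form an open cover of $\hat{X}$, of multiplicity at most $m$, by sets of diameter less than one. If $\pi_1(X)$ contains $\integer^k$ for some $k \geq 1$, pull this cover back by the map $h : Q \to \hat{X}$ of Lemma \ref{cube lemma} and take a finite subcover. No member meets two opposite faces of $Q$, so $k + 1 \leq m$ by Lebesgue's theorem. Every Abelian subgroup thus has rank at most $m - 1$, which is finite and no larger than $\dim X$.
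\end{proof}

The rank bounds use only the uniqueness of shortest paths in $\hat{X}$. The full force of the absence of conjugate points enters once, in Lemma \ref{power lemma}, where it shows that the geodesic $c$ is minimizing. It's natural to wonder whether the conclusion extends beyond spaces with no conjugate points.

\begin{question}
    Suppose shortest paths are unique in the universal cover of a compact and locally simply connected length space, but nonminimizing geodesics are allowed. Must Abelian subgroups of its fundamental group be finitely generated?
\end{question}

\end{document}
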